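# The symplectic Chevalley restriction theorem for θ-representations and balanced polar representations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V$ be a polar representation of a complex reductive group $G$, with Cartan subspace $\mathfrak c$, dual Cartan subspace $\mathfrak c^\vee\subset V^*$ and Weyl group $W$ [DK]. Let $\mu$ be the moment map of $\mathbb V=V\oplus V^*$, and put
$$\mathfrak d=\mathfrak c\oplus\mathfrak c^\vee,\qquad k=\dim\mathfrak c,\qquad Y=\mu^{-1}(0),\qquad X=Y/\!/G .$$
Bulois, Lehn, Lehn and Terpereau [BLLT] constructed a finite injective Poisson morphism $r:\mathfrak d/W\to X$. They conjectured that $r$ is an isomorphism onto $X_{\rm red}$ whenever $V$ is *visible*, that is, has finitely many nilpotent orbits. Their main theorem says that $r$ is an isomorphism of schemes if $V$ is visible, stable and locally free.

**Other known results.** The conjecture holds for adjoint representations (Joseph [Jo]), symmetric pairs (Tevelev [Te]), cyclic quivers (Crawley-Boevey [CB]) and θ-representations with $k\le1$ [BLLT]. The map $r$ is bijective for all θ-representations ([BLLT], after Panyushev). The scheme $X$ is reduced for $\mathfrak{gl}_n\oplus\mathbb C^n$ (Gan–Ginzburg [GG]), for adjoint representations (Li–Nadler–Yun [LNY]), and for some classical symmetric pairs [NP]. In the adjoint case, Sempliner and Yang [SY] recently showed that $Y$ itself is normal.

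We prove three results which, to our knowledge, are new.

**Theorem 1.** *The conjecture holds for every θ-representation in the sense of Vinberg: $r:\mathfrak d/W\to X_{\rm red}$ is an isomorphism of Poisson varieties.*

There is no assumption on the order of θ, the rank, stability or stabilisers. The reduced structure is necessary, by the $\mathrm{Spin}_9$ example of [BLLT].

**Theorem 2.** *For any polar representation, $r$ is bijective if and only if $V$ is visible. In particular, for every visible polar representation, $X$ is irreducible, and $r$ is a homeomorphism and the normalisation of $X_{\rm red}$.*

The third result weakens both the stability and the local freeness hypotheses of the main theorem of [BLLT]. Suppose that $\mathfrak m=\mathfrak z_{\mathfrak g}(\mathfrak c)$ is abelian. Let $S$ be the largest subtorus of $Z_G(\mathfrak c)$ acting trivially on $V/\mathfrak g\mathfrak c$, and let $L=Z_{G^\circ}(S)$. Choose a cocharacter $\lambda$ of $S$ with the same fixed vectors as $S$ in $V$ and in $\mathfrak g$. Superscripts $\pm$ denote the sums of its positive and negative weight spaces.

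For regular $v\in\mathfrak c$, the maps $\mathfrak g^\pm\to V^\pm$, $\xi\mapsto\xi v$, are bijective. Hence
$$\delta_\pm(x)=\det(\mathfrak g^\pm\to V^\pm,\ \xi\mapsto \xi x),\qquad x\in V^S,$$
are nonzero semi-invariants of $L$. Call $V$ **balanced** if $\mathfrak m$ is abelian and, for some $\lambda$, the semi-invariants $\delta_+$ and $\delta_-$ have the same character.

**Theorem 3.** *If $V$ is visible, polar and balanced, then $r:\mathfrak d/W\to X$ is an isomorphism of Poisson schemes.*

The main theorem of [BLLT] is the case $\mathfrak m=0$. Adjoint representations are balanced, since there $L=S$. More generally, $V$ is balanced whenever $\mathfrak m$ is abelian and either $S$ is trivial or $L/S$ is semisimple. This includes the unstable representation $\mathfrak{gl}_n\oplus\mathbb C^n$. It also includes $(SL_6\times SL_2,\Lambda^3\mathbb C^6\otimes\mathbb C^2)$ and $(SL_6\times SL_3,\Lambda^2\mathbb C^6\otimes\mathbb C^3)$, which are not locally free.

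The proofs of Theorems 2 and 3 use no classification. The proof of Theorem 1 uses the classification of gradings [Vi, RLYG]. We do not prove the conjecture for all visible polar representations. By Theorem 2, what remains is exactly the normality of $X_{\rm red}$.

## 2. Preliminaries

We use the following facts from [DK, BLLT].

* There is a Hermitian form on $V$, invariant under a maximal compact subgroup, with $\mathfrak c\perp\mathfrak g\mathfrak c$. It identifies $\mathfrak c^\vee$ with the conjugate of $\mathfrak c$.
* For $s\in\mathfrak c$, the slice $N=(\mathfrak gs)^\perp$ is a polar $G_s$-module with Cartan subspace $\mathfrak c$. It inherits visibility and local freeness. For regular $s$ we have $N=\mathfrak c\oplus U$, where $U/\!/G_s$ is a point.
* If $k\le1$, then $r$ is a closed immersion. If $V$ is visible, then $\dim Y=\dim V+k$.

The morphism $r$ for $G$ is the quotient by $G/G^\circ$ of the morphism for $G^\circ$. A trivial summand of $V$ splits off on both sides. So at each step of an induction on $\dim V$ we may assume that $G$ is connected and $V^G=0$. Then $\dim N<\dim V$ for $s\ne0$.

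By Luna's theorem [Lu], $s$ has a saturated affine neighbourhood $N'\subset N$ such that $N'/\!/G_s\to V/\!/G$ is étale and $G\times^{G_s}N'=V\times_{V/\!/G}N'/\!/G_s$. Passing to cotangent bundles gives
$$Y\times_{V/\!/G}N'/\!/G_s\;\cong\;G\times^{G_s}\big(Y_N|_{N'}\big),\tag{1}$$
where $Y_N$ is the zero fibre for the slice. Explicitly, let $\mathfrak q$ be a $G_s$-stable complement to $\mathfrak g_s$. The map $Y_N|_{N'}\to Y$ extends a covector on $N$ at $x$ by zero on $\mathfrak qx$. It is the identity on $(\mathfrak c\cap N')\times\mathfrak c^\vee$.

Let $Y_0=\{(x,y)\in Y: x\text{ nilpotent}\}$. This is the union of the conormal bundles of the nilpotent orbits. It has dimension $\dim V$ if $V$ is visible, and larger dimension otherwise.

## 3. Proof of Theorem 2

Suppose $V$ is visible. We prove surjectivity by induction on $\dim V$.

A point of $Y\setminus Y_0$ is conjugate to a point coming from $Y_N|_{N'}$ for some $s\neq0$. By induction, its $G_s$-orbit closure meets $\mathfrak d$. So the image of $r$ contains the image of $Y\setminus Y_0$. Since the image of $r$ is closed and contains $0$, it suffices to show that every $z\in Y\setminus\{0\}$ with closed orbit lies in $\overline{Y\setminus Y_0}$.

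The group $H=G_z$ is reductive, and $d\mu_z$ has image $\mathfrak g_z^\perp$. Hence $\mu:\mathbb V^H\to(\mathfrak g_z^\perp)^H$ is a submersion at $z$. So $Y\cap\mathbb V^H$ is smooth at $z$, and its tangent space surjects onto the symplectic vector space $((\mathfrak gz)^{\perp}/\mathfrak gz)^H$. Here $(\mathfrak gz)^\perp$ is the symplectic orthogonal.

This space contains the class of $z$, which is nonzero: the differential of a homogeneous invariant of positive degree not vanishing at $z$ kills $\mathfrak gz$ but not $z$. Thus no neighbourhood of $z$ in $Y\cap\mathbb V^H$ is isotropic. Since $Y_0$ is a finite union of Lagrangian submanifolds, it contains no such neighbourhood. This proves surjectivity.

Conversely, suppose $r$ is surjective, and let $z\in Y_0$. Then $\overline{Gz}$ meets $0\oplus\mathfrak c^\vee$. By the Hilbert–Mumford criterion, a conjugate of $z$ lies in $\Lambda=V^{>0}\oplus(V^*)^{\ge0}$ for some cocharacter of a fixed maximal torus. There are finitely many such $\Lambda$, and they are Lagrangian. Each set $G\cdot(\Lambda\cap Y)$ is isotropic, because orbit directions are symplectically orthogonal to $\ker d\mu$. Hence $\dim Y_0\le\dim V$, and $V$ is visible. ∎

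By Theorem 2 and Zariski's main theorem, for visible $V$ the map $r$ is an isomorphism of schemes as soon as $\mathbb C[X]$ is a normal domain.

## 4. Proof of Theorem 3

**Step 1: the locally free case.** Let $V$ be visible and locally free, with $\mathfrak m$ abelian. We adapt the induction of [BLLT]. The scheme $Y$ has dimension $\dim V+k=2\dim V-\dim G$. It is therefore a complete intersection, and $Y_0$ has codimension $k$ in it.

If $k=0$, then $G$ is a torus whose weights on $V$ form a basis of $\mathfrak g^*$. Then $Y=\{x_iy_i=0\text{ for all }i\}$, and $X$ is a reduced point.

If $k\ge1$, then $X'=(Y\setminus Y_0)/\!/G$ is normal by (1) and induction, and irreducible by Theorem 2. Since $Y$ is Cohen–Macaulay, $\mathbb C[X]\to\Gamma(X',\mathcal O)$ is injective, and bijective if $k\ge2$. This settles $k\ge2$. For $k=1$ it shows that $X$ is reduced, and $r$ is a surjective closed immersion.

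**Step 2: the fixed subspace.** Now let $V$ be balanced and $G$ connected, and fix a regular $v\in\mathfrak c$. For any $G$-orbit $O$, the variety $O\cap V^S$ is smooth with tangent spaces $(\mathfrak gx)^S=\mathfrak lx$. So its components are $L$-orbits. Hence $(L,V^S)$ is visible and $Lv$ is closed.

The slice at $v$ in $V^S$ is again $\mathfrak c\oplus U$, with the same connected stabiliser $G_v^\circ$. So $v$ is regular for $L$, we have $\dim V^S/\!/L=k$, and $L/S$ acts locally freely. Since $\mathfrak l\mathfrak c=\mathfrak lv$, the representation $V^S$ is polar with Cartan subspace $\mathfrak c$. By Step 1, its symplectic reduction $X_L$ is a normal variety.

We will construct a $\mathbb C[X]$-linear map $T:\mathbb C[X_L]\to\mathbb C[X]$ such that $T(1)$ is a nonzero constant. Then $\mathbb C[X]$ is a subring and a module direct summand of a normal domain, so it is a normal domain.

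**Step 3: the transfer.** We apply Grothendieck duality to a parabolic correspondence. The correspondence is familiar from the theory of commuting varieties [Gi].

Let $P$ be the parabolic subgroup with Lie algebra $\mathfrak p=\mathfrak l\oplus\mathfrak g^+$, and let $n=\dim\mathfrak g^+$. Then $\dim\mathbb V^-=2n$. The proper map
$$p:E=G\times^P\mathbb V^{\ge0}\longrightarrow\mathbb V$$
has relative dimension $-n$. Its relative canonical bundle $\omega_p$ is associated with the character
$$(\det\mathfrak g^-)^{-1}\otimes\det V^-\otimes(\det V^+)^{-1}.$$
Because $V$ is balanced, this character equals $(\det\mathfrak g^+)^{-1}$.

Let $\mathcal K=\mathcal O_{\mathbb V}\otimes\Lambda^\bullet\mathfrak g$ be the Koszul complex of $\mu$, placed in degrees $\le0$. On $\mathbb V^{\ge0}$, the component $\mu^\xi$ vanishes for $\xi\in\mathfrak g^+$, and is pulled back from $\mathbb V^S$ for $\xi\in\mathfrak l$. So the $P$-equivariant Koszul complex $\mathcal O_{\mathbb V^{\geq 0}}\otimes\Lambda^\bullet(\mathfrak p/\mathfrak g^+)$ defines a complex $\mathcal K'$ on $E$. Exterior multiplication by $\Lambda^n\mathfrak g^+$ is a morphism of complexes
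$$\gamma:\mathcal K'\longrightarrow p^*\mathcal K\otimes\omega_p[-n]=p^!\mathcal K .$$
Composing with the trace $Rp_*p^!\mathcal K\to\mathcal K$ of [Ha] gives
$$T:\mathbb C[\mathbb V^S]^L\to\mathbb H^0(E,\mathcal K')\to\mathbb H^0(\mathbb V,\mathcal K)=\mathbb C[Y].$$

By naturality of the trace, $T$ takes values in $\mathbb C[X]$. It kills the Koszul boundaries of $(\mathbb C[\mathbb V^S]\otimes\mathfrak l)^L$, so it factors through $\mathbb C[X_L]$. It is $\mathbb C[\mathbb V]^G$-linear, because the restriction of an invariant to $\mathbb V^{\ge0}$ factors through $\mathbb V^S$.

Finally, give the Koszul generators degree $2$ for the scaling action. Then $\Lambda^n\mathfrak g^+$ has degree $2n$, and the generator of $\omega_p$ has degree $-2n$. So $T$ preserves degrees, and $T(1)$ is a constant.

**Step 4: $T(1)\ne0$.** We evaluate at $(v,0)$. The fibre of $p$ over this point is the nonempty set $\{gP:g^{-1}v\in V^{\ge0}\}$.

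For such $g$, put $v_0=\lim_{t\to0}\lambda(t)g^{-1}v\in Gv\cap V^S$. The torus $G_{v_0}^\circ$ contains $S$, so it lies in $L$, and $\delta_\pm(v_0)\ne0$. The orbit of $v_0$ under the unipotent radical of $P$ is closed and of dimension $n$, so it equals $v_0+V^+$. The orbit $Lv_0$ is closed, so it meets $\mathfrak c$. Thus we can choose the representative $g$ so that $g^{-1}v=v_0\in\mathfrak c$. The fibre is finite, since $Gv\cap\mathfrak c$ is finite and $G_{v_0}^\circ\subset P$.

After completing at $(v,0)$, the trace is a sum of one contribution for each point of the fibre. By equivariance we may compute each contribution at $[1,(v_0,0)]$. There $p$ is an immersion with conormal space $V^+$.

Extend a local frame of the bundle associated with $\mathfrak g^+$ to sections $\xi_1,\dots,\xi_n$ of $\mathcal O_{\mathbb V}\otimes\mathfrak g$. The functions $z_i=\mu^{\xi_i}$ vanish on this branch of $E$ and have differentials $\xi_iv_0$. So they generate its ideal.

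For a regular immersion, the fundamental local isomorphism identifies a chain map $\mathrm{Kos}(z_1,\dots,z_n)\to\mathcal K$ with its top component restricted to the branch. The trace is the value of the chain map at $1$. Apply this to the inclusion $\mathcal O\otimes\Lambda^\bullet\langle\xi_1,\dots,\xi_n\rangle\subset\mathcal K$. It shows that
$$\xi_1\wedge\dots\wedge\xi_n\otimes(dz_1\wedge\dots\wedge dz_n)^{-1}$$
has trace $1$, up to a universal sign.

In fixed bases, $dz_1\wedge\dots\wedge dz_n$ equals $\delta_+(v_0)$, and the identification of $\omega_p$ with the determinant of the normal space contributes $\delta_-(v_0)^{-1}$. So the contribution to $T(1)$ is $c\,\delta_+(v_0)/\delta_-(v_0)$, where $c\ne0$ is independent of the point.

For $x\in\mathfrak c$ and $\xi\in\mathfrak g$ we have $\|\xi x\|^2-\|\xi^*x\|^2=\langle[\xi^*,\xi]x,x\rangle=0$. Hence $\mathfrak m$ is $*$-stable, $*$ exchanges $\mathfrak g^+$ and $\mathfrak g^-$, and comparison of Gram determinants shows that $|\delta_+/\delta_-|$ is constant on $\mathfrak c$. So the rational function $\delta_+/\delta_-$ is constant on $\mathfrak c$. All contributions are therefore equal and nonzero. ∎

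## 5. Invariants of some reflection groups

Let $B=\mathbb C[\mathfrak d]^W$, and let $A\subset B$ be the image of $\mathbb C[\mathbb V]^G$. It is a bigraded Poisson subalgebra. It contains $\mathbb C[\mathfrak c]^W$, $\mathbb C[\mathfrak c^\vee]^W$ and the pairing $h=\sum x_iy_i$. Since $r$ is bijective, **Theorem 1 is equivalent to $A=B$**. We use Shephard–Todd notation and put $\omega=e^{2\pi i/3}$.

The invariants of $G(n,1,k)$ on $\mathfrak d$ are the symmetric tensors in $\mathcal S^{\otimes k}$, where $\mathcal S=\mathbb C[x^n,xy,y^n]$. Write $[s_1,\dots,s_k]$ for the symmetrisation of $\prod s_i(x_i,y_i)$. The polarised Newton identities give the following.

**(N)** This ring is generated by the power sums $p_{a,b}=\sum x_i^ay_i^b$ with $a\equiv b \pmod n$. Suppose $x^ay^b=s_1\cdots s_j$ with nonconstant monomials $s_i\in\mathcal S$. Modulo products of invariants of lower degree, $p_{a,b}$ is zero if $j>k$, and is a multiple of $[s_1,\dots,s_k]$ if $j=k$.

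For $G(n,2,k)$ one adds the symmetric tensors in $(\mathcal S')^{\otimes k}$, where $\mathcal S'=\mathcal Sx^{n/2}+\mathcal Sy^{n/2}$.

**Lemma 4.** *We have $A=B$ in each of these cases:*

1. *$W=G(3,1,2)$;*
2. *$W=G(n,1,2)$ and $p_{2,2}\in A$;*
3. *$W=G(6,2,2)$, and $A$ contains $p_{2,2}$ and $u=x_1^3y_2^3+x_2^3y_1^3$.*

*Proof.* By (N), the invariants of $G(n,1,2)$ are generated by $h$, $p_{2,2}$, $p_{n,0}$, $p_{2n,0}$, $p_{n+1,1}$ and their mirror images under $x\leftrightarrow y$. Since $\{p_{n,0},p_{2,2}\}=2np_{n+1,1}$ and $\{p_{3,0},p_{0,3}\}=9p_{2,2}$, we obtain (2) and (1).

In (3), the same argument shows that $A$ contains the ring $B'$ of $G(6,1,2)$-invariants. It also contains $x_1^3x_2^3$ and $y_1^3y_2^3$. It remains to obtain the symmetrisation of $x_1^3y_2^3\,(\mathcal S\otimes\mathcal S)$.

The $B'$-module $\mathcal S\otimes\mathcal S$ is generated by $1$ and the differences $s\otimes1-1\otimes s$ for $s=x^6,xy,y^6$. Put $u'=x_1^3y_2^3-x_2^3y_1^3$. The required elements are $u$, the two elements
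$$(x_1y_1-x_2y_2)u'=\tfrac16\{u,p_{2,2}\},\qquad (x_1^6-x_2^6)u'=p_{6,0}u-2x_1^3x_2^3p_{3,3},$$
and the mirror image of the last one. ∎

**Lemma 5.** *Let $(m,W)=(4,G_8)$ or $(6,G_5)$. Let $w$ act on $\mathfrak c$ and $\mathfrak c^\vee$ by $\zeta$ and $\zeta^{-1}$, where $\zeta$ has order $m$. Let $\Delta\subset\mathfrak d^*$ be a $w$-stable root system of type $D_4$ for the quadratic form $h$. If $A$ contains $\sum_{\beta\in\Delta}\beta^6$ and $\sum_{\beta\in\Delta}\beta^8$, then $A=B$.*

*Proof.* Since $h\in A$, induction on the degree reduces us to showing that $A$ surjects onto $B/hB$.

Substitute $y=t(-x_2,x_1)$. This identifies the part of bidegree $(a,b)$ of $B/hB$ with the space of all $F(x)t^b$, where $\deg F=a+b$ and $F(gx)=\det(g)^bF(x)$ for $g\in W$.

All reflecting lines have stabilisers of the same order $e$, with $e=4$ for $G_8$ and $e=3$ for $G_5$. Let $\delta$ be the product of their equations, and let $f$ be the invariant of lowest positive degree. These are the two coprime squarefree octahedral forms. Their degrees are $(6,8)$ for $G_8$ and $(8,6)$ for $G_5$. Their Jacobian $f_{12}$ is the second basic invariant.

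The semi-invariants of character $\det^b$ form the module $\delta^j\mathbb C[f,f_{12}]$, where $j\equiv b\pmod e$ and $0\le j<e$. Since $\deg\delta\equiv2\pmod e$, we then also have $a\equiv j$, and so $a,b\ge j$. It follows that $B/hB$ is generated by
$$\delta t^b\ \ (b\equiv1),\qquad ft^b,\ f_{12}t^b\ \ (b\equiv0),$$
where the congruences are modulo $e$, and $b$ lies between $0$ and the degree of the form.

In suitable coordinates, $\beta=\beta_1x_1+\beta_2x_2+\bar\beta_1y_1+\bar\beta_2y_2$, and $\Delta$ is the Gaussian or Eisenstein form of $D_4$. That is, up to $m$-th roots of unity, $(\beta_1,\beta_2)$ runs through
$$(1,0),\ (0,1),\ \tfrac{1+i}2(1,i^l)\quad(m=4);\qquad (1,0),\ \tfrac1{\sqrt{-3}}(1,\sqrt2\,\omega^l)\quad(m=6).$$
Evaluate $P_{a,b}=\frac1m\sum_\Delta\beta(x)^a\beta(y)^b$ at $x=(1,s)$, $y=(-s,1)$. Modulo $s^2$ one finds
$$m=4:\ P_{4,4}=\tfrac14,\ P_{5,1}=-3s;\qquad m=6:\ P_{3,3}=\tfrac{2\sqrt2}9,\ P_{4,4}=\tfrac{8\sqrt2}{27}s,\ P_{7,1}=-\tfrac{40}{27}s .$$
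These elements of $A$ are therefore nonzero modulo $h$. Together with $f$ and the mirror images of all of these, they give every generator of degree $6$ or $8$. So $A=B$ in degrees $\le8$.

Lift $Ft^b$ and $F't^{b'}$, of bidegrees $(a,b)$ and $(a',b')$, by polarisation. By the chain rule, the bracket of the lifts is, modulo $h$,
$$\pm\frac{ab'+a'b}{(a+b)(a'+b')}\,\mathrm{Jac}(F,F')\,t^{b+b'-1}.$$
For $F=\delta$ and $F'=f$ the coefficient is nonzero, because $a,b\ge1$. This gives all the generators $f_{12}t^b$. ∎

## 6. θ-representations: reductions and classical types

Let θ be an automorphism of order $m$ of a reductive Lie algebra $\tilde{\mathfrak g}$. Put $\mathfrak g=\tilde{\mathfrak g}_0$, $V=\tilde{\mathfrak g}_1$ and $V^*=\tilde{\mathfrak g}_{-1}$. Up to a trivial summand, $(G,V)$ is a product of θ-representations of simple Lie algebras [Vi]. So assume that $\tilde{\mathfrak g}$ is simple. By [Jo], [Te] and [BLLT], we may also assume that $m\ge3$, that $k\ge2$, and that $V$ is not both stable and locally free.

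### Classical types

Let $\tilde{\mathfrak g}\subset\mathfrak{gl}(E)$ be classical, with θ not a triality automorphism. Vinberg's description ([Vi, §7]; see also [Le]) is as follows.

In suitable coordinates, $W$ is $G(n,1,k)$ or $G(n,2,k)$. The nonzero weights of $\mathfrak d$ on $E$ are $\epsilon x_i+\epsilon^{-1}y_i$ with $\epsilon^n=1$, all of the same multiplicity. The $G$-module $E$ has a cyclic grading in which $V$ and $V^*$ act with degrees $\pm1$. The group $G(n,2,k)$ occurs only in two situations:

* $E_0$ is an orthogonal $G$-module of dimension $2k$, the operator $x^{n/2}$ is a skew endomorphism of it, and its Pfaffian restricts to a nonzero multiple of $\prod x_i^{n/2}$.
* $E_0$ and $E_{n/2}$ are orthogonal $G$-modules of dimension $k$, and $\det(x^{n/2}:E_0\to E_{n/2})$ restricts to a nonzero multiple of $\prod x_i^{n/2}$.

For $a\equiv b\pmod n$, the invariant $\operatorname{tr}_E(x^ay^b)$ restricts to a nonzero multiple of $p_{a,b}$. This settles $G(n,1,k)$.

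For $G(n,2,k)$, take $\phi\in\mathcal S'$ and read $\phi(x,y)$ as an operator, with all $x$'s on the left. In the first situation take the Pfaffian of its skew part on $E_0$, as is done for orthogonal groups in [SXX]. In the second take its determinant $E_0\to E_{n/2}$. This is a $G$-invariant on $\mathbb V$.

At a general point of $\mathfrak d$, the operator $\phi(x,y)$ equals $\phi(x_i,y_i)x_i^{-n/2}\cdot x^{n/2}$ on the weight spaces with index $i$. So the invariant restricts to a nonzero multiple of $\prod_i\phi(x_i,y_i)$. These products span the symmetric tensors in $(\mathcal S')^{\otimes k}$. Hence $A=B$.

### The remaining gradings

Now let $\tilde{\mathfrak g}$ be exceptional, or θ a triality automorphism. The algebraic hull of $\mathfrak c$ has dimension $\varphi(m)k$. If it is a Cartan subalgebra, then $V$ is stable and locally free. So $\varphi(m)k<\operatorname{rk}\tilde{\mathfrak g}$. Hence $\tilde{\mathfrak g}$ has type $E$ and $m\in\{3,4,6\}$.

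We take the following list from the classification of positive rank gradings and their Weyl groups [RLYG]. The modules $V$ are read off from the Kac diagrams. "θ lifts $w$" means that θ acts as $w$ on some Cartan subalgebra containing $\mathfrak c$; we use Carter's notation [Ca].

**(a)** $k=3$ and $W=G_{26}$, with degrees $6,12,18$. Either $m=3$ and $(G,V)$ is $(SL_6\times SL_3,\Lambda^2\mathbb C^6\otimes\mathbb C^3)$ or $(E_6\times SL_3,\mathbb C^{27}\otimes\mathbb C^3)$, or $m=6$ and the type is $E_8$.

**(b)** $k=2$ and $m\in\{3,6\}$. Either $W$ is $G(3,1,2)$, $G(6,2,2)$, $G(6,1,2)$ in type $E_6$, $E_7$, $E_8$ respectively, or $m=6$, $W=G_5$ and the type is $E_7$ or $E_8$. If $m=3$, then θ lifts $2A_2$ and $\mathfrak g$ has nonzero centre.

**(c)** $k=2$, $m=4$, θ lifts $D_4(a_1)$, and $W$ is $G_8$ or $G(4,1,2)$. The algebra $\mathfrak g$ is semisimple only for $2A_3+A_1\subset E_7$ and $A_7+A_1\subset E_8$. There $W=G_8$, and $\dim V=32$ and $56$ respectively. The cases with $W=G(4,1,2)$ are as follows.

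| $\tilde{\mathfrak g}$ | $[\mathfrak g,\mathfrak g]$ | $V=V'\oplus V''$ |
|---|---|---|
| $E_6$ | $A_3+A_1$ | $(6\otimes2)\oplus(4\oplus4^*)$ |
| $E_7$ | $D_4+2A_1$ | $(8\otimes2)\oplus(8'\otimes2')$ |
| $E_7$ | $A_5$ | $20\oplus(6\oplus6^*)$ |
| $E_8$ | $D_6+A_1$ | $(12\otimes2)\oplus32$ |

## 7. Order three, rank three

Here $G=H\times SL_3$ and $V=J\otimes\mathbb C^3$. The space $J$ is the cubic Jordan algebra of dimension $15$ or $27$, and $H$ is $SL_6$ or $E_6$. It contains $M_3=\mathbb C^3\otimes\mathbb C^3$. On $M_3$, the cubic norm and the quadratic map $\#:J\to J^*$ are the determinant and the cofactor matrix.

Let $\Gamma\subset SL_3$ be the Heisenberg group of order $27$, and let $\hat\Gamma$ be its normaliser. Both act diagonally on $(\mathbb C^3)^{\otimes3}\subset V$, through $G$. The $\Gamma$-fixed space has basis
$$c_d=\sum_{i\in\mathbb Z/3}e_i\otimes e_{i+d}\otimes e_{i-d},\qquad d\in\mathbb Z/3 .$$
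It is a Cartan subspace for the graded subalgebra $E_6\subset\tilde{\mathfrak g}$ [Nu]. Since $k=3$, we may take it as $\mathfrak c$.

The elements $(\gamma,\gamma^{-1},1)$ with $\gamma\in\Gamma$, and matrix transposition, are induced by $H$. They generate $G(3,3,3)$ on $\mathfrak c$. A scalar multiple of $\operatorname{diag}(1,\omega,\omega)$ lies in $\hat\Gamma$ and acts on $\mathfrak c$ as $\operatorname{diag}(\omega,1,1)$. Thus $W\supset G(3,1,3)$.

Let $F_{27}$ be the $SL_3$-module of highest weight $(2,2)$. The Hesse pencil $\sigma=(S^3\mathbb C^3)^\Gamma$ is the reflection representation $G_4$ of $\hat\Gamma/\Gamma\cong SL_2(\mathbb F_3)$. So $\sigma\not\cong\sigma^*$, and $\Lambda^2\sigma$ is nontrivial.

The space $\tau=F_{27}^\Gamma$ is the traceless part of $\operatorname{End}_\Gamma(S^2\mathbb C^3)\cong M_2$. The projection $S^2(S^3\mathbb C^3)\to F_{27}$ kills $f\otimes f$ only if $f$ is a cube. So it gives $S^2\sigma\cong\tau$, and $\tau$ is the rotation representation of the tetrahedral group.

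**Lemma 6.** *Let $F$ be a direct sum of copies of $S^3\mathbb C^3$, its dual, $F_{27}$ and $\mathbb C$. Then $\mathbb C[F]^{SL_3}\to\mathbb C[F^\Gamma]^{\hat\Gamma}$ is surjective.*

*Proof.* The operator $a=\sum u_i^2\partial_i^2-3$ on cubics lies in $\tau\subset F_{27}\subset\operatorname{End}(S^3\mathbb C^3)$. Its eigenvalues are $3,-1,-3$, with multiplicities $3,6,1$. It acts on $\sigma$ as $\operatorname{diag}(3,-3)$, and $\operatorname{tr}a^3=48$. Consequently, $SL_3$-equivariant bilinear maps induce:

* an isomorphism $\sigma\otimes\sigma^*\to\mathbb C\oplus\tau$, and injections of $\tau$ into $\operatorname{End}\sigma$ and $\operatorname{End}\sigma^*$;
* isomorphisms $S^2\sigma\to\tau$ and $S^2\sigma^*\to\tau$;
* the scalar product on $\tau$, and nonzero maps $S^2\tau\to\tau$ and $\Lambda^2\tau\to\tau$, the last from the commutator in $M_2$.

The common kernel of the two maps $\tau\otimes\tau\to\tau$ consists of the tensors that are diagonal in the standard orthonormal basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$.

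By polarisation and duality, it suffices to prove the following claim. If $\Theta$ is a $\hat\Gamma$-invariant tensor with $l$ factors from $\{\sigma,\sigma^*,\tau\}$, killed by all $SL_3$-invariant multilinear forms, then $\Theta=0$. This is clear for $l\le1$. By induction on $l$, each map above, applied to any two factors, kills $\Theta$.

If both $\sigma$ and $\sigma^*$ occur, it follows that $\Theta=0$. By symmetry, assume that $\sigma^*$ does not occur. Then $\Theta$ is alternating in its $\sigma$-factors. Their number is even because $-1\in G_4$, so we may assume it is $0$ or $2$.

If it is $2$, then $\Theta\in\Lambda^2\sigma\otimes\tau^{\otimes(l-2)}$. For $l=2$ there is no invariant. For $l>2$, letting a factor $\tau$ act on a factor $\sigma$ is injective on this space. So $\Theta=0$.

If it is $0$, then $\Theta=\sum t_i\varepsilon_i^{\otimes l}$. Contracting two factors gives $\Theta=0$; for $l=2$ use that the $t_i$ are equal. ∎

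View $x\in V$ and $y\in V^*$ as linear maps $x(u)\in J$ and $y(v)\in J^*$ in dual triples of variables $u,v$. Define three $H$-invariant, $SL_3$-equivariant polynomial maps on $\mathbb V$.

* $C$ is the norm of $x(u)$. It has bidegree $(3,0)$ and values in $S^3\mathbb C^3$.
* $Q$ is the $F_{27}$-component of $\langle x(u)^\#,y(v)^\#\rangle$. It has bidegree $(2,2)$.
* $D=\langle\eta(v),y(v)\rangle$. Here $\eta$ is the adjugate of the $J^*$-valued quadratic form $x(u)^\#$, computed with the commutative product $J^*\times J^*\to J$ that polarises $\#$. It has bidegree $(4,1)$ and values in $(S^3\mathbb C^3)^*$.

Evaluate them at the point of $\mathfrak d$ with $x(u)=\operatorname{diag}(u_i)$ and $y(v)=\operatorname{diag}(v_i)$. Then $C=u_0u_1u_2$. Next, $Q$ is the class of $\sum_{i<j}u_iu_jv_iv_j$ modulo multiples of $\sum u_iv_i$. Finally, $\eta$ is a nonzero multiple of $\operatorname{diag}(v_1v_2,v_0v_2,v_0v_1)$, so $D$ is a nonzero multiple of $v_0v_1v_2$. All three are nonzero.

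Let $f_6$ be the invariant of degree $6$ on $V$. Let $\Psi:\mathbb V\to F$ have components $h,C,Q,D,f_6$ and their mirror images. It maps $\mathfrak d$ to $F^\Gamma$, equivariantly for $\hat\Gamma$. The algebra $\mathcal C=\Psi^*\mathbb C[F^\Gamma]\subset\mathbb C[\mathfrak d]$ consists of $G(3,3,3)$-invariants.

The next table gives the dimensions of some spaces of $G(3,3,3)$-invariants, found by counting monomials. In each it lists non-isomorphic irreducible $\hat\Gamma$-submodules contained in $\mathcal C$. Brackets denote spans of coefficients.

| bidegree | dimension | submodules in $\mathcal C$ |
|---|---|---|
| $(3,0)$ | $2$ | $\langle C\rangle\cong\sigma^*$ |
| $(2,2)$ | $4$ | $\mathbb Ch^2$ and $\langle Q\rangle\cong\tau$ |
| $(4,1)$ | $4$ | $h\langle C\rangle\cong\sigma^*$ and $\langle D\rangle\cong\sigma$ |
| $(6,0)$ | $4$ | $\langle C\rangle^2\cong\tau$ and $\mathbb Cf_6$ |

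So $\mathcal C$ contains all $G(3,3,3)$-invariants of these bidegrees and of the mirror bidegrees. Put $e=x_0x_1x_2$. By (N), the invariants of $G(3,1,3)$ are generated by $h,p_{3,0},p_{2,2},p_{4,1},p_{6,0}$, the elements
$$e^3,\quad [x^3,x^3,xy]=e[x^2,x^2,y],\quad [x^3,xy,xy]=e[x^2,y,y],\quad [xy,xy,xy]=e[y,y,y],$$
and their mirror images. All of these lie in $\mathcal C$. Hence $B\subset\mathcal C$.

Averaging over $\hat\Gamma$ gives $B\subset\Psi^*\mathbb C[F^\Gamma]^{\hat\Gamma}$. By Lemma 6, $B\subset A$.

## 8. The remaining cases

Lemma 4(1) disposes of $W=G(3,1,2)$. We regard $\mathbb V$ and $\mathfrak d$ as subspaces of $\tilde{\mathfrak g}$, with Killing form $(\ ,\ )$. We first record a consequence of Lemma 5.

**(F)** Let $(m,W)$ be as in Lemma 5, in type $E_7$ or $E_8$. If $\mathfrak d$ is a Cartan subspace for the involution $\theta^{m/2}$, then $A=B$.

Indeed, the involutions of rank four in these types are EVI and EIX, with restricted root system $F_4$. By Chevalley's theorem for symmetric pairs, every $W(F_4)$-invariant on $\mathfrak d$ extends to an invariant of the connected fixed group of $\theta^{m/2}$. That group contains $G$. Now apply Lemma 5 to the long roots.

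### Orders three and four, rank two

If $\mathfrak g$ is semisimple, then $m=4$, and the $(-1)$-eigenspace of $\theta^2$ has dimension $64$ in $E_7$ or $112$ in $E_8$. So $\theta^2$ is EVI or EIX, and (F) applies.

Otherwise, let $Z\ne0$ be central in $\mathfrak g$. By the Kac diagram, the centre acts faithfully on the irreducible summands of $V$, through characters that satisfy a single linear relation, with positive coefficients. So no proper sum of these summands has nonconstant invariants. A nonzero element of $\mathfrak c$ thus has nonzero components in all of them, and $[Z,\mathfrak c]\ne0$.

Take a Cartan subalgebra $\mathfrak h=\mathfrak d\oplus\mathfrak h^\theta$ on which θ acts as $2A_2$ or $D_4(a_1)$. The roots vanishing on $\mathfrak h^\theta$ form a system $\Delta$ of type $2A_2$ or $D_4$. Since $Z$ commutes with $\mathfrak h^\theta$, its root components $Z_\beta$ vanish for $\beta\notin\Delta$. Hence $A$ contains, for all $j>0$, the functions
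$$\mathfrak d\ni z\longmapsto(Z,(\operatorname{ad}z)^jZ)=\sum_{\beta\in\Delta}c_\beta\,\beta(z)^j,\qquad c_\beta=(Z_\beta,Z_{-\beta}).\tag{2}$$
Extended by zero to $\mathfrak d^*$, the function $\beta\mapsto c_\beta$ is invariant under $W$ and θ. It is not identically zero, because $[Z,\mathfrak c]\neq0$ and $-1\in W$.

*Case $m=3$.* The roots in $\Delta$ restrict to two lines in $\mathfrak c^*$, and $c$ is constant on each $A_2$. The group $W$ is irreducible, and its only orbit of two lines is the pair of coordinate axes. So the $(2,2)$-component of (2) is a nonzero multiple of $p_{2,2}$. Lemma 4(2) settles $E_8$.

For $E_7$ we also need $u$. Use the decomposition
$$\mathfrak e_7=\mathfrak{sl}_3\oplus\mathfrak{sl}_6\oplus(3\otimes\Lambda^26)\oplus(3\otimes\Lambda^26)^*,$$
with the second $A_2$ inside $\mathfrak{sl}_6$. Write $z=z_1+z_2$ according to the two $A_2$'s. The part of $\operatorname{tr}(\operatorname{ad}z)^6$ that is cubic in each $z_i$ is $\pm80\operatorname{tr}z_1^3\operatorname{tr}z_2^3$. Moreover $\operatorname{tr}z_i^3=a_ix_i^3+b_iy_i^3$ with $a_ib_i\ne0$. So the $(3,3)$-component of this invariant is a nonzero multiple of $u$ plus a $G(6,1,2)$-invariant. The latter lies in $A$, and Lemma 4(3) applies.

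*Case $m=4$, $W=G_8$.* The θ-orbits in $\Delta$ give six lines in $\mathfrak c^*$. Every $G_8$-orbit of lines has at least six elements. So $c$ is constant on $\Delta$, and Lemma 5 applies.

*Case $m=4$, $W=G(4,1,2)$.* In each row of the table in (c), $V'$ and $V''$ carry quartic semi-invariants $\phi'$ and $\phi''$. They are Gram determinants, squares of pairings, or the classical quartics on $20$ and $32$. The multidegree of $\phi'\phi''$ is proportional to the marks of the Kac diagram, which are $(2,2)$ or $(2,1,1)$. So $\phi'\phi''$ is invariant, and $\phi'|_{\mathfrak c}\ne0$.

Choose $Z$ dual to the character of $\phi'$, which is nontrivial. The quartic $\phi'|_{\mathfrak c}$ cannot vanish on all six lines $\mathfrak c\cap\ker\beta$. So there are $\beta\in\Delta$ and $x\in\mathfrak c$ with $\beta(x)=0$ and $\phi'(x)\ne0$. Then $Z$ is orthogonal to $\mathfrak g_x$, and hence to the graded algebra $\tilde{\mathfrak g}_x$. Thus $c_\beta=0$.

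The $W$-orbits of lines have sizes $2$, $4$, $4$, and otherwise $8$. So the support of $c$ is a single orbit of two or four lines. The $(2,2)$-component of (2) is then a nonzero multiple of $p_{2,2}$ or of $2h^2-p_{2,2}$. Lemma 4(2) applies.

### Order six

Only types $E_7$ and $E_8$ remain. Let $\mathfrak z$ be the centraliser of $\mathfrak c$ in $\tilde{\mathfrak g}$, and let $\mathfrak z'=[\mathfrak z,\mathfrak z]$. By maximality of $\mathfrak c$, the grading of $\mathfrak z'$ has rank zero. Choose a θ-stable Cartan subalgebra $\mathfrak h$ in a θ-stable Borel subalgebra of $\mathfrak z$, and put $w=\theta|_{\mathfrak h}$. Then $\mathfrak d$ is the sum of the eigenspaces of $w$ for eigenvalues of order $6$.

*Suppose $w$ has no eigenvalue of order $3$.* Then $w^2$ has type $kA_2$, and this subsystem spans $\mathfrak d$. So $\mathfrak z'$ has type $A_2$ or $2A_2$.

The Weyl group element $-w^3$ fixes $\mathfrak d$, so it lies in the Weyl group of $\mathfrak z'$. On $\mathfrak d^\perp\subset\mathfrak h$ we have $w=w^3$. Hence θ acts on each factor $\mathfrak{sl}_3$ by an outer automorphism. An outer automorphism of $\mathfrak{sl}_3$ of order $6$ has Kac coordinates $(1,1)$ and rank one. So these automorphisms are involutions.

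Therefore $\theta^2$ is trivial on $\mathfrak z/\mathfrak d$, and $\mathfrak c$ is a Cartan subspace for $\theta^2$. The Weyl group of $\theta^2$ contains $W$, and by (a) and (b) it equals $W$. Invariants for the grading $\theta^2$ restrict to $G$-invariants on $\mathbb V$. So $A=B$ follows from the case of order three.

*Suppose $w$ has an eigenvalue of order $3$.* By the characteristic polynomials in [Ca], $w$ has type $E_6(a_2)$, $E_6(a_2)+A_1$ or $E_6(a_2)+A_2$. Then $\mathfrak d$ is spanned by a subsystem $D_4$. The algebra $\mathfrak z'$ has type $3A_1$ in $E_7$ and $D_4$ in $E_8$, and $\mathfrak z=\mathfrak d\oplus\mathfrak z'$. The element $w$ induces a diagram automorphism of order $3$ on $\mathfrak z'$.

We claim that $\theta^3$ is trivial on $\mathfrak z'$. For $3A_1$, the degree one part is isomorphic to the $(-1)$-eigenspace of $\theta^3$ on one $\mathfrak{sl}_2$. It contains nonzero semisimple elements unless it vanishes. For $D_4$, a triality automorphism of order $6$ has Kac coordinates $(1,0,1)$ or $(0,1,0)$. These give $(GL_2,S^3\mathbb C^2\oplus\mathbb C^2)$, up to twists by characters, and $(SO_4,\mathbb C^4)$. Both have positive rank. This proves the claim.

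So $\mathfrak d$ is a Cartan subspace for $\theta^3$, and $W$ lies in the centraliser $G_5$ of $w|_{\mathfrak d}$ in $W(F_4)$. This group has no reflections of order $2$, so $W=G_5$ by (b). Now (F) applies. This completes the proof of Theorem 1. ∎
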